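\documentclass[11pt,leqno]{report}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \underline{Step #1}.}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
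\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short construction of weakly nonlinear\\ surface waves on current vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pierre and Coulombel proved that the current vortex sheet problem of incompressible magnetohydrodynamics has weakly nonlinear, highly oscillating approximate solutions of any order of accuracy. We give a short and self-contained proof of their theorem, including its statements on the lifespan, the initial data and the first corrector.

The source terms of the WKB cascade are never expanded. In Els\"asser variables, their compatibility conditions follow from the divergence theorem and from two exact identities for a pair of vector fields. The first two terms of the expansion come from an explicit potential flow. This yields the amplitude equation, and shows that the first corrector is localized near the sheet. No combinatorial identity and no duality formula is needed.
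\end{abstract}

\tableofcontents

\chapter*{Notations}

\begin{tabular}{ll}
$t=y_0$, $y=(y',y_3)$ & the slow variables; $\p_\alpha=\p_{y_\alpha}$, $\nabla=(\p_1,\p_2,\p_3)$\\
$Y$, $\theta$ & the fast normal and fast tangential variables\\
$\tau=\xi_0$, $\xi=(\xi_1,\xi_2)$ & the frequencies\\
$\nabla_f=(\xi_1\p_\theta,\xi_2\p_\theta,\p_Y)$ & the fast gradient\\
$s=\pm$ & the side of the sheet (a superscript, often omitted)\\
$\sigma=\pm$ & the Els\"asser index (a subscript)\\
$\Omega_0^s=\bT^2\times I^s$ & the straightened domains, $I^+=(0,1)$, $I^-=(-1,0)$\\
$w'=(w_1,w_2)$ & the tangential part of a vector $w$\\
$f|_0$, $[f]=f^+|_0-f^-|_0$ & the trace on $y_3=Y=0$, and the jump\\
$\ol f$, $\wt f=f-\ol f$ & the mean in $\theta$, and the oscillating part\\
$\ul f$, $f_\star$ & the residual and surface wave components\\
$\sm f=\ol{\ul f}$, $\ol{f_\star}$ & the slow mean and the fast mean\\
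$f^m$ & the coefficient of $\eps^m$ in $f$
\end{tabular}

\bigskip
\noindent We write $\bT=\R/2\pi\Z$, and identify the signs $s,\sigma$ with $\pm1$. Profiles are real valued. A function is called \emph{oscillating} if its mean in $\theta$ is zero.

\chapter{Introduction and main result}

\section{Motivation}

This article concerns high frequency waves on a tangential discontinuity in an ideal incompressible plasma. The plasma fills $\bT^2\times(-1,1)$, and the sheet $\Gamma(t)=\{x_3=\psi(t,x')\}$ divides it into the domains $\Omega^\pm(t)=\{x_3\gtrless\psi(t,x')\}$. The velocity $u$, the magnetic field $H$ and the total pressure $q$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\nabla_x u-H\cdot\nabla_x H+\nabla_x q=0&\text{in }\Omega^\pm(t),\\
\p_tH+u\cdot\nabla_x H-H\cdot\nabla_x u=0&\text{in }\Omega^\pm(t),\\
\nabla_x\cdot u=\nabla_x\cdot H=0&\text{in }\Omega^\pm(t),\\
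\p_t\psi=u^\pm\cdot N,\quad H^\pm\cdot N=0,\quad q^+=q^-&\text{on }\Gamma(t),\\
u_3^\pm=H_3^\pm=0&\text{on }\{x_3=\pm1\},
\end{cases}
\end{equation}
where $N=(-\nabla_{x'}\psi,1)$. Under a classical stability condition, Sun, Wang and Zhang \cite{SWZ} proved that \eqref{mhd} is locally well-posed in Sobolev spaces.

A stable planar sheet carries surface waves. Al\`i and Hunter \cite{AH} found that their weakly nonlinear evolution is governed by a nonlocal equation known from the theory of Rayleigh waves \cite{HIZ}, and Hunter \cite{Hunter} proved short time existence for such equations. Expansions to all orders were constructed by Marcou \cite{Marcou} for hyperbolic problems in a fixed domain, and by Pierre and Coulombel \cite{PC} for \eqref{mhd}. The related plasma--vacuum interface is studied in \cite{SY}.

The main difficulty in \cite{PC} is that the equations for each corrector are overdetermined, so their source terms must satisfy several compatibility conditions. These are verified there term by term. The verification takes up a large part of that work, and it relies on combinatorial identities obtained from the formulas of Fa\`a di Bruno and Lagrange. Our purpose is to give a simpler proof of the same theorem. It rests on two observations.
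\begin{itemize}
\item The errors made by an \emph{arbitrary} trial function in \eqref{mhd} obey two exact identities (Lemma \ref{lem:id}). The source terms for the next corrector are the leading coefficients of these errors. They inherit the compatibility conditions from the two identities and from the divergence theorem.
\item Up to second order, the wave is a potential flow with Bernoulli's pressure (Proposition \ref{prop:two}). The amplitude equation just says that this pressure does not jump. Differentiating the same formula with respect to the amplitude gives the correctors of the front.
\end{itemize}

Several ingredients are borrowed. The ansatz and the splitting into oscillating part, fast mean and slow mean are those of \cite{PC}. The treatment of the slow problem follows \cite{PC} and \cite{SWZ}. The symmetrization in the energy estimate for the amplitude equation is that of \cite{Hunter}. We use the variables of Els\"asser \cite{Elsasser}, and the shift in Chapter \ref{ch:lead} is Alinhac's good unknown \cite{Alinhac}. The expansion of the potential resembles those used for water waves \cite{CS}, and the first observation is a two-scale form of the familiar propagation of constraints. None of the results of these works is assumed below.

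\section{Choice of parameters}

We fix constant states $U^{0,\pm}=(u^{0,\pm},H^{0,\pm},0)$ with $u_3^{0,\pm}=H_3^{0,\pm}=0$, and assume the stability condition
\begin{equation}\tag{H1}\label{H1}
|H^{0,+}\times[u^0]|^2+|H^{0,-}\times[u^0]|^2<2\,|H^{0,+}\times H^{0,-}|^2 .
\end{equation}
The tangential frequency is
\begin{equation}\tag{H2}\label{H2}
\xi=n_0/|n_0|,\qquad n_0\in\Z^2\setminus\{0\}.
\end{equation}
The wavelength $\eps$ tends to zero along the sequence $1/(\ell|n_0|)$, $\ell\ge1$, so that $\xi/\eps\in\Z^2$. Given $\tau\in\R$, we set $c^\pm=\tau+\xi\cdot(u^{0,\pm})'$ and $b^\pm=\xi\cdot(H^{0,\pm})'$, and we assume
\begin{gather}
|c^+-c^-|\ne|b^+-b^-|,\qquad |c^+-c^-|\ne|b^++b^-|,\tag{H3}\label{H3}\\
(c^+)^2+(c^-)^2=(b^+)^2+(b^-)^2.\tag{H4}\label{H4}
\end{gather}
We also fix $\chi\in C^\infty(\R)$, equal to $1$ on $[-1/3,1/3]$ and to $0$ outside $[-2/3,2/3]$.

\section{The functional framework}

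\begin{definition}[Profiles]
Let $T>0$. The space $S^s$ consists of the sums
\[
f=\ul f(t,y,\theta)+f_\star(t,y,Y,\theta),\qquad t\in[0,T],\quad y\in\ol{\Omega_0^s},\quad sY\ge0,\quad\theta\in\bT,
\]
of two smooth functions such that, for some $\delta>0$, every derivative of $f_\star$ is bounded by a multiple of ${\rm e}^{-\delta|Y|}$. The subspace $\cP^s$ consists of those $f$ for which one can take $\delta=1/2$, and $\p_\theta\ul f=0$ for $|y_3|\ge2/3$.
\end{definition}

The spaces $S^\pm$ are those of \cite{PC}. We work in $\cP^\pm$, which are algebras stable under differentiation.

A \emph{family} is defined in the same way as an element of $\cP^s$, with $\eps\in[-\eps_0,\eps_0]$ as one more slow variable. On the sheet, a family is simply a smooth function of $(\eps,t,y',\theta)$. For profiles, $f=O(\eps^m)$ means that $f$ is $\eps^m$ times a family; for differential operators, it means that the coefficients are $\eps^m$ times smooth functions. By Taylor's formula, a family is $O(\eps^m)$ as soon as its coefficients of order less than $m$ vanish.

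\section{The main result}

\begin{theorem}[Pierre and Coulombel \cite{PC}]\label{thm}
Assume \eqref{H1}--\eqref{H4}, and let $\psi_0^2\in C^\infty(\bT^2\times\bT)$ be oscillating. There exist $T>0$, depending on $\psi_0^2$ only through $\|\psi_0^2\|_{H^4}$, and profiles
\[
U^{m,\pm}=(u^{m,\pm},H^{m,\pm},q^{m,\pm})\in S^\pm,\qquad\psi^{m+1}\in C^\infty([0,T]\times\bT^2\times\bT),\qquad m\ge1,
\]
with the following properties.
\begin{itemize}
\item[\rm(i)] At $t=0$, one has $\psi^2=\psi^2_0$, $\psi^m=0$ for $m\ge3$, and $\p_t\ol{\psi^m}=0$ for $m\ge2$.
\item[\rm(ii)] $\ul U^{1,\pm}=0$, $\ol{U_\star^{1,\pm}}=0$ and $\ul U^{2,\pm}=0$.
\item[\rm(iii)] For $m\ge2$, the fast means of $(u^{m,\pm})'$ and $(H^{m,\pm})'$ vanish at $t=0$.
\item[\rm(iv)] For $M\ge1$, set $\theta_\eps=(\tau t+\xi\cdot x')/\eps$ and
\begin{align*}
\psi_\eps^M&=\sum_{m=2}^{M+1}\eps^m\psi^m(t,x',\theta_\eps),\\
U_\eps^{M,\pm}&=U^{0,\pm}+\sum_{m=1}^M\eps^mU^{m,\pm}\Big(t,x',x_3-\chi(x_3)\psi_\eps^M,\frac{x_3-\psi_\eps^M}{\eps},\theta_\eps\Big).
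\end{align*}
These functions satisfy \eqref{mhd} on $[0,T]$, in the domains defined by $\psi_\eps^M$, up to errors whose supremum norms are $O(\eps^M)$ in the interior equations, $O(\eps^{M+1})$ in the conditions on $u^\pm\cdot N$ and $H^\pm\cdot N$, and $O(\eps^\infty)$ on $\{x_3=\pm1\}$. The condition $q^+=q^-$ holds exactly.
\end{itemize}
\end{theorem}

The additional assumption $\tau\ne0$ of \cite{PC} is not needed. As in \cite{PC}, the theorem is about approximate solutions, and makes no claim on their distance to exact ones.

Chapter \ref{ch:wkb} defines the errors of a trial function and proves the two identities. Chapter \ref{ch:lin} solves two linear problems with constant coefficients. The first two terms are constructed in Chapter \ref{ch:lead}, and the induction is carried out in Chapter \ref{ch:corr}.

\chapter{The WKB equations}\label{ch:wkb}

\section{The Els\"asser variables}

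With $z_\sigma=u+\sigma H$, the system \eqref{mhd} is equivalent to
\begin{equation}\label{els}
\begin{cases}
(\p_t+z_{-\sigma}\cdot\nabla_x)z_\sigma+\nabla_xq=0,\quad\nabla_x\cdot z_\sigma=0&\text{in }\Omega^s(t),\\
z_\sigma\cdot N=\p_t\psi,\quad q^+=q^-&\text{on }\Gamma(t),\\
z_{\sigma,3}=0&\text{on }\{x_3=s\},
\end{cases}
\end{equation}
for both values of $\sigma$ on both sides. On each side we write $z_\sigma=z_\sigma^0+v_\sigma$ and set
\[
\lambda_\sigma=c+\sigma b,\qquad\kappa=\lambda_+\lambda_-=c^2-b^2,\qquad T_\sigma=\p_t+z_\sigma^0\cdot\nabla .
\]
The operators $T_\sigma$ involve no normal derivative. The assumptions enter through the following lemma.

\begin{lemma}\label{lem:hyp}
The operator $P=\sum_s T^s_+T^s_-$ is strictly hyperbolic in $t$. Moreover $c^++c^-\ne0$ and $\kappa^+=-\kappa^-\ne0$. In particular no $\lambda_\sigma^s$ vanishes.
\end{lemma}

\begin{proof}
View the constant fields as vectors of $\R^2$. Up to sign, the symbol of $P$ at $(\omega,n)$ is
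\[
2\Big(\omega+\tfrac12(u^{0,+}+u^{0,-})\cdot n\Big)^2+\tfrac12([u^0]\cdot n)^2-(H^{0,+}\cdot n)^2-(H^{0,-}\cdot n)^2 .
\]
Condition \eqref{H1} says that $H^{0,\pm}$ are independent and that $[u^0]=\alpha H^{0,+}+\beta H^{0,-}$ with $\alpha^2+\beta^2<2$. By the Cauchy--Schwarz inequality, the roots $\omega$ are real and simple for $n\ne0$. At $(\tau,\xi)$ the symbol is $\kappa^++\kappa^-$, which is zero by \eqref{H4}. Its $\omega$-derivative $2(c^++c^-)$ is therefore nonzero. Finally $\kappa^+=0$ would give $|c^\pm|=|b^\pm|$ on both sides, contradicting \eqref{H3}.
\end{proof}

\section{Trial functions and their errors}

\begin{definition}
A \emph{trial function} is a polynomial in $\eps$ without constant term,
\[
W=(v_\sigma^s,q^s,\psi/\eps)=\sum_{m\ge1}\eps^mW^m,\qquad W^m=(v_\sigma^{m,s},q^{m,s},\psi^{m+1}),
\]
where $v_\sigma^{m,s}$ and $q^{m,s}$ have components in $\cP^s$ and $\psi^{m+1}\in C^\infty([0,T]\times\bT^3)$. It is \emph{admissible} if $\ul v_{\sigma,3}=0$ at $y_3=s$, and $\int_{\bT^2}\ol\psi\dd y'=0$ for all $t$.
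\end{definition}

Fix a trial function. For small $\eps$, the relation $y_3=x_3-\chi(x_3)\psi(\eps,t,y',\theta)$ defines $x_3$ as a smooth function of $(y_3,\psi)$. We have $\chi(x_3)=1$ and $\chi'(x_3)=0$ at $y_3=0$, while $\chi(x_3)=\chi'(x_3)=0$ for $|y_3|\ge2/3$. We need nothing else about this function.

For a family $f$, let $f_\eps(t,x)$ be its value at
\[
y'=x',\qquad\theta=\theta_\eps,\qquad y_3=x_3-\chi(x_3)\psi,\qquad Y=(x_3-\psi)/\eps .
\]
Set $\p_j^\eps=\p_j+\eps^{-1}\xi_j\p_\theta$ for $j=0,1,2$, and $\p_3^\eps=\eps^{-1}\p_Y$. With $x_0=t$, the chain rule reads $\p_{x_\alpha}f_\eps=(D_\alpha f)_\eps$, where
\begin{equation}\label{D}
D_j=\p_j^\eps-(\p_j^\eps\psi)\big(\p_3^\eps+\chi(x_3)\p_3\big)\quad(j=0,1,2),\qquad
D_3=\p_3^\eps+\big(1-\chi'(x_3)\psi\big)\p_3 .
\end{equation}
The operators $\eps D_\alpha$ map families to families. Moreover \emph{the $D_\alpha$ commute}. Indeed, in the independent variables $(t,x',x_3,Z,\theta)$, where $Z=Y+\psi/\eps$, they are the constant vector fields $\p_{x_j}+\eps^{-1}\xi_j\p_\theta$ and $\p_{x_3}+\eps^{-1}\p_Z$. We write $D=(D_1,D_2,D_3)$ and
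\[
\cZ_\sigma=D_0+z_\sigma\cdot D,\qquad
\cZ_\sigma^\Gamma=\p_0^\eps+z_{\sigma,1}|_0\,\p_1^\eps+z_{\sigma,2}|_0\,\p_2^\eps,\qquad N=(-\p_1^\eps\psi,-\p_2^\eps\psi,1).
\]
From \eqref{D} we get
\begin{equation}\label{Dexp}
\begin{aligned}
D&=\eps^{-1}\nabla_f+\nabla-(\p_\theta\psi^2)\,(\xi,0)\,\p_Y+O(\eps),\\
\cZ_\sigma&=\eps^{-1}\lambda_\sigma\p_\theta+T_\sigma+v_\sigma^1\cdot\nabla_f-\lambda_\sigma(\p_\theta\psi^2)\p_Y+O(\eps).
\end{aligned}
\end{equation}

The \emph{errors} of $W$ are
\begin{equation}\label{errors}
E_\sigma=\cZ_{-\sigma}v_\sigma+Dq,\qquad G_\sigma=D\cdot v_\sigma,\qquad K_\sigma=v_{\sigma,3}|_0-\cZ_\sigma^\Gamma\psi,\qquad J=[q].
\end{equation}
Their evaluations are exactly the errors made by $((z_\sigma)_\eps,q_\eps,\psi_\eps)$ in the first two lines of \eqref{els}. We collect them, for both values of $s$ and $\sigma$, in
\[
\cR(W)=(\eps E_\sigma,\eps G_\sigma,K_\sigma,J).
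\]
Solving the WKB cascade means making $\cR$ vanish to all orders.

Write $W=(v_\sigma,q,\eta)$. By \eqref{D}, each component of $\cR(W)$ is a smooth function of $y_3$, $\eps$, $W$ and the first derivatives of $W$, which vanishes for $W=0$. Taylor's formula gives
\[
\cR(W)=\cL_fW+\eps\cL_1W+\cQ(W,W)+\text{terms of order at least three in }(\eps,W,\p W).
\]
Here $\cL_1$ is linear, $\cQ$ is bilinear and symmetric, neither depends on $\eps$, and
\[
\cL_fW=\big(\lambda_{-\sigma}\p_\theta v_\sigma+\nabla_fq,\ \nabla_f\cdot v_\sigma,\ v_{\sigma,3}|_0-\lambda_\sigma\p_\theta\eta,\ [q]\big).
\]
We shall not need the expressions of $\cL_1$ and $\cQ$. It follows that
\begin{equation}\label{R12}
\cR(W)=\eps\,\cL_fW^1+\eps^2\big(\cL_fW^2+\cL_1W^1+\cQ(W^1,W^1)\big)+O(\eps^3),
\end{equation}
and that, for an increment $\delta W=O(\eps^n)$ with $n\ge2$,
\begin{equation}\label{incr}
\cR(W+\delta W)-\cR(W)=\cL_f\,\delta W+\eps\big(\cL_1\,\delta W+2\cQ(W^1,\delta W)\big)+O(\eps^{n+2}).
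\end{equation}

\section{Two identities}

\begin{lemma}\label{lem:id}
For any trial function and on either side, the following quantities do not depend on $\sigma$:
\begin{gather}
D\cdot E_\sigma-\cZ_{-\sigma}G_\sigma,\label{id1}\\
N\cdot E_\sigma|_0-\cZ_{-\sigma}^\Gamma K_\sigma-K_{-\sigma}\,N\cdot(D_3v_\sigma)|_0 .\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
Since the $D_\alpha$ commute, \eqref{id1} equals $\sum_{\alpha,\beta=1}^3D_\alpha v_{-\sigma,\beta}\,D_\beta v_{\sigma,\alpha}+D\cdot Dq$, which is unchanged when $\sigma$ is replaced by $-\sigma$.

For the same reason, $\cZ_-\cZ_+-\cZ_+\cZ_-=(E_+-E_-)\cdot D$. Apply this to $\rho=x_3-\psi$, for which $D\rho=N$. We find that $N\cdot E_\sigma-\cZ_{-\sigma}(\cZ_\sigma\rho)$ does not depend on $\sigma$. Now $(\cZ_\sigma\rho)|_0=K_\sigma$ and $D_3\cZ_\sigma\rho=N\cdot D_3v_\sigma$. Moreover \eqref{D} gives, for any $f$,
\[
(\cZ_{-\sigma}f)|_0=\cZ_{-\sigma}^\Gamma(f|_0)+K_{-\sigma}(D_3f)|_0 .
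\]
Taking $f=\cZ_\sigma\rho$ yields \eqref{id2}.
\end{proof}

\chapter{Analysis of the fast and slow problems}\label{ch:lin}

The two problems are solved in the same way. We obtain the pressure from a Neumann problem, recover the fields from the momentum equations, and check the constraints afterwards.

\section{The fast problem}

\begin{proposition}\label{prop:fast}
Fix a side. Let $F_\sigma$ and $g_\sigma$ have components in $\cP$, with $\sm{F_\sigma}=0$, $\sm{g_\sigma}=0$ and $\ol{F'_\sigma}=0$, and let $h_\sigma\in C^\infty([0,T]\times\bT^3)$. Assume that
\begin{equation}\label{cfast}
\ff=\nabla_f\cdot F_\sigma-\lambda_{-\sigma}\p_\theta g_\sigma\quad\text{and}\quad\fh=F_{\sigma,3}|_0-\lambda_{-\sigma}\p_\theta h_\sigma\quad\text{do not depend on }\sigma.
\end{equation}
Then there exist $w_\sigma$ and $p$ with components in $\cP$, whose residual components vanish for $|y_3|\ge2/3$, such that
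\[
\lambda_{-\sigma}\p_\theta w_\sigma+\nabla_fp=F_\sigma,\qquad\nabla_f\cdot w_\sigma=g_\sigma,\qquad\wt w_{\sigma,3}|_0=\wt h_\sigma .
\]
\end{proposition}

\begin{proof}
The means $\ol F_{\sigma,3}$ and $\ol g_\sigma$ decay in $Y$. The first one does not depend on $\sigma$, because its $Y$-derivative is $\ol\ff$. The means of the equations are thus solved by
\[
\ol p=\int_{s\infty}^Y\ol F_{\sigma,3},\qquad\ol w_\sigma=\Big(0,0,\int_{s\infty}^Y\ol g_\sigma\Big).
\]
Next we solve $(\p_\theta^2+\p_Y^2)\wt p=\wt\ff$ with $\p_Y\wt p|_{Y=0}=\wt\fh$, treating $(t,y)$ as parameters. The residual component of $\wt p$ is $\p_\theta^{-2}\,\ul{\wt\ff}$. For $k\ne0$, the $k$-th Fourier coefficient in $\theta$ of its surface wave component is, at $Y=sr$,
\[
-\frac{s\,\widehat\fh(k)}{|k|}\,{\rm e}^{-|k|r}-\frac1{2|k|}\int_0^\infty\big({\rm e}^{-|k||r-r'|}+{\rm e}^{-|k|(r+r')}\big)\,\widehat{\ff_\star}(sr',k)\dd r' .
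\]
Since $|k|\ge1$, this expression and its $r$-derivative are bounded by ${\rm e}^{-r/2}$ times a rapidly decreasing sequence in $k$. The same holds for derivatives in $(t,y)$, and the equation controls the higher derivatives in $Y$. Hence $\wt p\in\cP$. We set
\[
\wt w_\sigma=(\lambda_{-\sigma}\p_\theta)^{-1}(\wt F_\sigma-\nabla_f\wt p\,).
\]
By \eqref{cfast}, the operator $\lambda_{-\sigma}\p_\theta$ annihilates the oscillating functions $\nabla_f\cdot\wt w_\sigma-\wt g_\sigma$ and $\wt w_{\sigma,3}|_0-\wt h_\sigma$, so they vanish. Finally, for $|y_3|\ge2/3$ the functions $\ul F_\sigma,\ul g_\sigma$ are independent of $\theta$ and have zero mean. They vanish there, and so do $\ul p$ and $\ul w_\sigma$.
\end{proof}

\section{The slow problem}

In this section all functions are smooth and independent of $(Y,\theta)$.

\begin{proposition}\label{prop:slow}
Let $F_\sigma^s,g_\sigma^s$ be given on $[0,T]\times\ol{\Omega_0^s}$, and $h_\sigma^s,\gamma$ on $[0,T]\times\bT^2$. Assume that on each side
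\begin{equation}\label{cslow}
\ff=\nabla\cdot F_\sigma-T_{-\sigma}g_\sigma,\quad\fh=F_{\sigma,3}|_0-T_{-\sigma}h_\sigma\quad\text{and}\quad F_{\sigma,3}|_{y_3=s}\quad\text{do not depend on }\sigma,
\end{equation}
and that, for all $t$,
\begin{equation}\label{flux}
\int_{\Omega_0^s}g_\sigma\dd y+s\int_{\bT^2}h_\sigma\dd y'=0 .
\end{equation}
Then there exist $w_\sigma^s$, $p^s$ and $\zeta(t,y')$ such that $\int_{\bT^2}\zeta\dd y'=0$, $\zeta=\p_t\zeta=0$ at $t=0$, and
\begin{gather*}
T_{-\sigma}w_\sigma+\nabla p=F_\sigma,\qquad\nabla\cdot w_\sigma=g_\sigma,\\
w_{\sigma,3}|_0-T_\sigma\zeta=h_\sigma,\qquad w_{\sigma,3}|_{y_3=s}=0,\qquad[p]=\gamma .
\end{gather*}
\end{proposition}

\begin{proof}
On each side, solve the Neumann problem
\[
\Delta p_0=\ff,\qquad\p_3p_0|_0=\fh,\qquad\p_3p_0|_{y_3=s}=F_{\sigma,3}|_{y_3=s}.
\]
By the divergence theorem, its solvability condition is the time derivative of \eqref{flux}. The solution with zero average is smooth in $(t,y)$. Adding a function of $t$ to $p_0^+$, we arrange that $\gamma-[p_0]$ has zero average on $\bT^2$.

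Let $A=(-\p_1^2-\p_2^2)^{1/2}$. By Lemma \ref{lem:hyp}, the equation
\[
P\zeta=A\tanh A\,\big(\gamma-[p_0]\big)
\]
has a smooth solution with zero Cauchy data, and this solution has zero average. We set
\[
p=p_0+s\,\frac{\cosh((1-|y_3|)A)}{A\sinh A}\,T_+T_-\zeta .
\]
Then $\Delta p=\ff$, $\p_3p|_0=\fh-T_+T_-\zeta$, $\p_3p=F_{\sigma,3}$ at $y_3=s$, and $[p]=\gamma$.

By \eqref{flux} at $t=0$, another Neumann problem provides a gradient field $w_\sigma|_{t=0}$ with divergence $g_\sigma|_{t=0}$, whose third component is $h_\sigma|_{t=0}$ at $y_3=0$ and zero at $y_3=s$. With this initial datum, solve the transport equation $T_{-\sigma}w_\sigma=F_\sigma-\nabla p$. The three functions
\[
\nabla\cdot w_\sigma-g_\sigma,\qquad w_{\sigma,3}|_0-T_\sigma\zeta-h_\sigma,\qquad w_{\sigma,3}|_{y_3=s}
\]
vanish at $t=0$ and, by \eqref{cslow}, are annihilated by $T_{-\sigma}$. They therefore vanish identically.
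\end{proof}

\chapter{Solving the WKB cascade I: the leading amplitude}\label{ch:lead}

\section{A potential flow}

Let $\Lambda=|\p_\theta|$, with the convention that its negative powers annihilate means. Let $\cH=\Lambda^{-1}\p_\theta$, whose symbol is $i\,{\rm sgn}\,k$. On each side set $X=\lambda_+T_-+\lambda_-T_+$. We denote by $B$ the symmetric bilinear operator such that
\[
B(\varphi,\varphi)=\Lambda(\varphi\Lambda\varphi)+\varphi\,\p_\theta^2\varphi+\tfrac12(\Lambda\varphi)^2+\tfrac12(\p_\theta\varphi)^2,
\]
and we define the amplitude operator
\begin{equation}\label{A}
\cA(\varphi)=\cH(X^++X^-)\varphi-2\kappa^+B(\varphi,\varphi).
\end{equation}

\begin{proposition}\label{prop:two}
To each oscillating $\varphi\in C^\infty([0,T]\times\bT^3)$ one can associate an admissible trial function $W[\varphi]$, depending polynomially on $\varphi$, with front $\psi=\eps^2\varphi$ and with $\ul v_\sigma=0$, $\ul q=0$, such that $W^1[\varphi]$ is oscillating and
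\begin{equation}\label{two}
\cR(W[\varphi])=\eps^2\big(0,0,0,\cA(\varphi)\big)+O(\eps^3).
\end{equation}
\end{proposition}

\begin{proof}
All profiles in this proof are independent of $y_3$ and decay in $Y$. On such profiles $D_\alpha=\p_\alpha^\eps-(\p_\alpha^\eps\psi)\p_3^\eps$, so the construction below is polynomial in $\eps$ and $\varphi$.

\step{1} The potential. Let $\Psi=\eps^3\Psi_0+\eps^4\Psi_1$, where
\[
\Psi_0=-s\Lambda^{-1}{\rm e}^{-|Y|\Lambda}\varphi,\qquad
\Psi_1=-\Lambda^{-1}{\rm e}^{-|Y|\Lambda}\Big(\varphi\Lambda\varphi+s(1+|Y|\Lambda)\Lambda^{-2}\,\xi\cdot\nabla_{y'}\p_\theta\varphi\Big).
\]
Then $(\p_\theta^2+\p_Y^2)\Psi_0=0$ and $(\p_\theta^2+\p_Y^2)\Psi_1=-2\xi\cdot\nabla_{y'}\p_\theta\Psi_0$. In other words,
\begin{equation}\label{harm}
\textstyle\sum_{\alpha=1}^3(\p_\alpha^\eps)^2\Psi=O(\eps^3).
\end{equation}
At $Y=0$ we have
\begin{equation}\label{traces}
\begin{gathered}
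\Psi_0=-s\Lambda^{-1}\varphi,\qquad\p_Y\Psi_0=\varphi,\qquad\p_\theta^2\Psi_0=-\p_Y^2\Psi_0=s\Lambda\varphi,\\
\p_\theta\p_Y\Psi_1=s\,\p_\theta(\varphi\Lambda\varphi),\qquad\p_\theta^2\Psi_1=\Lambda(\varphi\Lambda\varphi)+s\,\cH\,\xi\cdot\nabla_{y'}\varphi .
\end{gathered}
\end{equation}
Let $\Sigma=1+\psi\,\p_3^\eps=1+\eps\varphi\,\p_Y$ and $\Phi=\Sigma\Psi$. One checks that
\[
D_\alpha\Sigma f=\Sigma\,\p_\alpha^\eps f-\psi\,(\p_\alpha^\eps\psi)\,(\p_3^\eps)^2f,
\]
and the last term is $O(\eps^{n+1})$ when $f=O(\eps^n)$. By iteration,
\begin{equation}\label{shift}
D_{\alpha_1}\cdots D_{\alpha_r}\Phi=\Sigma\,\p^\eps_{\alpha_1}\cdots\p^\eps_{\alpha_r}\Psi+O(\eps^{5-r}).
\end{equation}
With $\cT_\sigma=D_0+z_\sigma^0\cdot D$, we define $W[\varphi]$ by $\psi=\eps^2\varphi$ and
\[
v_\sigma=\cT_\sigma D\Phi,\qquad q=-\cT_+\cT_-\Phi-\tfrac12\,v_+\cdot v_- .
\]
The leading coefficients are oscillating:
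\begin{equation}\label{lead}
v_\sigma^1=\lambda_\sigma\nabla_f\p_\theta\Psi_0,\qquad q^1=-\kappa\,\p_\theta^2\Psi_0,\qquad v_\sigma^1|_0=\lambda_\sigma(s\,\xi\,\Lambda\varphi,\ \p_\theta\varphi).
\end{equation}

\step{2} The interior equations. By \eqref{harm} and \eqref{shift}, $G_\sigma=\cT_\sigma D\cdot D\Phi=O(\eps^2)$. Since the $v_\sigma$ are gradients, $D(v_+\cdot v_-)=v_+\cdot Dv_-+v_-\cdot Dv_+$. Therefore
\[
E_\sigma=\tfrac12\big(v_{-\sigma}\cdot Dv_\sigma-v_\sigma\cdot Dv_{-\sigma}\big).
\]
The coefficient of $\eps$ vanishes, because $v_+^1$ and $v_-^1$ are constant multiples of the same field. Thus $E_\sigma=O(\eps^2)$.

\step{3} The conditions on the sheet. Set $T^\eps_\sigma=\eps^{-1}\lambda_\sigma\p_\theta+T_\sigma$. By \eqref{shift}, \eqref{traces} and \eqref{lead}, the following hold up to $O(\eps^3)$:
\begin{align*}
v_{\sigma,3}|_0&=(\Sigma\,T_\sigma^\eps\p_3^\eps\Psi)|_0=T_\sigma^\eps\psi+\eps^2s\lambda_\sigma\big(\p_\theta(\varphi\Lambda\varphi)-\varphi\,\p_\theta\Lambda\varphi\big),\\
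\cZ_\sigma^\Gamma\psi&=T_\sigma^\eps\psi+\eps^2s\lambda_\sigma(\Lambda\varphi)\,\p_\theta\varphi .
\end{align*}
Hence $K_\sigma=O(\eps^3)$. Finally $T_+^\eps T_-^\eps=\eps^{-2}\kappa\,\p_\theta^2+\eps^{-1}X\p_\theta+T_+T_-$. Again up to $O(\eps^3)$,
\begin{align*}
q|_0&=-\eps\kappa\,\p_\theta^2\Psi_0|_0-\eps^2\Big(X\p_\theta\Psi_0+\kappa\,\p_\theta^2\Psi_1+\kappa\varphi\,\p_\theta^2\p_Y\Psi_0+\tfrac12\,v_+^1\cdot v_-^1\Big)\Big|_0\\
&=-\eps s\kappa\,\Lambda\varphi+\eps^2\Big(s\,\cH(X-\kappa\,\xi\cdot\nabla_{y'})\varphi-\kappa B(\varphi,\varphi)\Big).
\end{align*}
Subtracting the two sides and using $\kappa^-=-\kappa^+$, we obtain $J=\eps^2\cA(\varphi)+O(\eps^3)$.
\end{proof}

\section{Solvability of the amplitude equation}

The kernel of $B$, as a bilinear Fourier multiplier in $\theta$, is
\[
\beta(k_1,k_2)=\tfrac12\Big(|k_1+k_2|\,(|k_1|+|k_2|)-k_1^2-k_2^2+|k_1k_2|-k_1k_2\Big).
\]
It equals $|k_1||k_2|$ if $k_1k_2\ge0$, and $|k_1+k_2|\min(|k_1|,|k_2|)$ otherwise. Thus
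\begin{equation}\label{kernel}
\beta(k_1,k_2)\text{ is the product of the two smallest of }|k_1|,\ |k_2|,\ |k_1+k_2| .
\end{equation}
In particular $B$ takes oscillating values. The equation $\cA(\varphi)=0$ is the amplitude equation of \cite{AH,PC}.

\begin{proposition}\label{prop:amp}
There exist $T>0$, depending on $\psi_0^2$ only through $\|\psi_0^2\|_{H^4}$, and an oscillating $\psi^2\in C^\infty([0,T]\times\bT^3)$ such that $\cA(\psi^2)=0$ and $\psi^2|_{t=0}=\psi_0^2$. For every oscillating $g\in C^\infty([0,T]\times\bT^3)$, the linearized problem
\[
\cA'(\psi^2)\dot\varphi=g,\qquad\dot\varphi|_{t=0}=0,
\]
has a smooth oscillating solution on the same interval $[0,T]$.
\end{proposition}

\begin{proof}
The coefficient of $\p_t$ in $X^++X^-$ is $2(c^++c^-)\ne0$, and $\cH^2=-1$ on oscillating functions. The two equations therefore take the form
\[
(\p_t+\omega\cdot\nabla_{y'})\varphi=\mu\,\cH B(\varphi,\varphi),\qquad
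(\p_t+\omega\cdot\nabla_{y'})\dot\varphi=2\mu\,\cH B(\psi^2,\dot\varphi)+g_1,
\]
with constants $\omega\in\R^2$ and $\mu\in\R$, and a smooth oscillating $g_1$.

We now use Fourier series on $\bT^3$, with frequencies $n=(n',k)$. Let $\|\cdot\|_r$ be the $H^r$ norm, and let $|f|_r=\sum(1+|n|)^r|\widehat f(n)|$, so that $|f|_2\le C\|f\|_4$. By \eqref{kernel}, $\beta$ is a symmetric function of $(k_1,k_2,k_3)$ on the plane $k_1+k_2+k_3=0$. Hence $\int_{\bT^3}h\,\cH B(f,h)$ is a constant multiple of
\[
\sum_{n_1+n_2+n_3=0}({\rm sgn}\,k_2+{\rm sgn}\,k_3)\,\beta(k_1,k_2)\,\widehat f(n_1)\,\widehat h(n_2)\,\widehat h(n_3).
\]
Only the terms with $k_2k_3>0$ contribute, and for those $\beta=k_2k_3\le k_1^2$. Therefore
\begin{equation}\label{canc}
\Big|\int_{\bT^3}h\,\cH B(f,h)\Big|\le C\,|f|_2\,\|h\|_0^2 .
\end{equation}
Let $\alpha_1,\alpha_2$ be multi-indices with $|\alpha_1|+|\alpha_2|\le r$. Since $\beta\le|k_1||k_2|$, the kernel of $(f,h)\mapsto B(\p^{\alpha_1}f,\p^{\alpha_2}h)$ is at most $|n_1|^{|\alpha_1|+1}|n_2|^{|\alpha_2|+1}$ in modulus. If both multi-indices are nonzero, this is at most $|n_1|^2|n_2|^r+|n_1|^r|n_2|^2$. Young's inequality gives
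\begin{align}
\|B(\p^{\alpha_1}f,\p^{\alpha_2}f)\|_0&\le C_r\,|f|_2\,\|f\|_r&&\text{if }\alpha_1\ne0\text{ and }\alpha_2\ne0,\label{tame}\\
\|B(\p^{\alpha_1}f,\p^{\alpha_2}h)\|_0&\le C_r\,|f|_{r+1}\,\|h\|_r&&\text{if }\alpha_1\ne0.\label{crude}
\end{align}
Differentiate each equation at most $r$ times and use Leibniz' rule. The terms in which all derivatives fall on one copy of the unknown are estimated by \eqref{canc}. The others are estimated by \eqref{tame} for the first equation and by \eqref{crude} for the second. We obtain, for every integer $r\ge0$,
\[
\frac{\rm d}{{\rm d}t}\|\varphi\|_r^2\le C_r\|\varphi\|_4\|\varphi\|_r^2,\qquad
\frac{\rm d}{{\rm d}t}\|\dot\varphi\|_r^2\le C_r\big(1+|\psi^2|_{r+2}\big)\|\dot\varphi\|_r^2+\|g_1\|_r^2 .
\]
The same inequalities hold for the Galerkin approximations obtained by projecting on $\{|n|\le R,\ k\ne0\}$, uniformly in $R$. The first one with $r=4$ bounds $\|\varphi\|_4$ up to a time $T=c_0/(1+\|\psi_0^2\|_4)$, where $c_0>0$ depends only on $\mu$. Gronwall's lemma then bounds all Sobolev norms on $[0,T]$, and the equation bounds all time derivatives. The Arzel\`a--Ascoli theorem gives a smooth solution $\psi^2$. The second inequality gives $\dot\varphi$ in the same way, with no restriction on the time.
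\end{proof}

From now on $T$ and $\psi^2$ are fixed.

\chapter{Solving the WKB cascade II: the correctors}\label{ch:corr}

For $m\ge2$, we say that an admissible trial function $W$ satisfies $H(m)$ if the following hold.
\begin{itemize}
\item[(a)] $W^1=W^1[\psi^2]$, $\ul v_\sigma^2=0$ and $\ul q^2=0$.
\item[(b)] At $t=0$, one has $\psi=\eps^2\psi_0^2$ and $\p_t\ol\psi=0$, and the fast mean of $(v_\sigma^\ell)'$ vanishes for all $\ell<m$.
\item[(c)] The errors $E_\sigma,G_\sigma,K_\sigma,J$ are $O(\eps^m)$, and $K_\sigma^m,J^m$ do not depend on $\theta$.
\end{itemize}
By Propositions \ref{prop:two} and \ref{prop:amp}, $W_2=W[\psi^2]$ satisfies $H(2)$. It also satisfies
\begin{equation}\label{start}
\sm{E_\sigma^2}=0,\qquad\sm{G_\sigma^2}=0,\qquad K_\sigma^2=0,\qquad J^2=0 .
\end{equation}

\section{Compatibility of the source terms}

\begin{lemma}\label{lem:comp}
If $W$ satisfies $H(m)$, then $(F_\sigma,g_\sigma,h_\sigma)=(\sm{E_\sigma^m},\sm{G_\sigma^m},K_\sigma^m)$ satisfies \eqref{cslow} and \eqref{flux}. If in addition $K_\pm^m=0$, then $(F_\sigma,g_\sigma,h_\sigma)=(E_\sigma^m,G_\sigma^m,K_\sigma^{m+1})$ satisfies \eqref{cfast}.
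\end{lemma}

\begin{proof}
We use \eqref{Dexp} to compute the coefficient of $\eps^{m-1}$ in \eqref{id1}, the slow mean of the coefficient of $\eps^m$ in \eqref{id1}, and the coefficient of $\eps^m$ in \eqref{id2}. Since $\ul v_\sigma^1=0$ and $\p_\theta K^m_\sigma=0$, these are respectively
\begin{gather}
\nabla_f\cdot E_\sigma^m-\lambda_{-\sigma}\p_\theta G_\sigma^m,\label{c1}\\
\nabla\cdot\sm{E_\sigma^m}-T_{-\sigma}\sm{G_\sigma^m},\label{c2}\\
E_{\sigma,3}^m|_0-\lambda_{-\sigma}\p_\theta K_\sigma^{m+1}-T_{-\sigma}K_\sigma^m-K_{-\sigma}^m\,\p_Yv_{\sigma,3}^1|_0 .\label{c3}
\end{gather}
None of them depends on $\sigma$. When $K_\pm^m=0$, \eqref{c1} and \eqref{c3} give \eqref{cfast}.

The first condition in \eqref{cslow} is given by \eqref{c2}. The mean of \eqref{c1} shows that the fast mean of $E_{\sigma,3}^m$ does not depend on $\sigma$. Since $v_\sigma^1$ is oscillating, the mean of \eqref{c3} is $\ol{E_{\sigma,3}^m}|_0-T_{-\sigma}K_\sigma^m$. Subtracting the fast mean gives the second condition. At $y_3=s$, admissibility gives $\ul E_{\sigma,3}=\p_3\ul q$, whence the third.

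For \eqref{flux}, apply the divergence theorem to $(v_\sigma)_\eps+z_\sigma^0$ in the domain $\Omega_\eps^s(t)$ bounded by $\psi_\eps$:
\[
\int_{\Omega_\eps^s(t)}(G_\sigma)_\eps\dd x+s\int_{\bT^2}(K_\sigma)_\eps\dd x'
=s\int_{\bT^2}(v_{\sigma,3})_\eps|_{x_3=s}\dd x'-s\int_{\bT^2}(\p_0^\eps\psi)_\eps\dd x'.
\]
By admissibility, the right hand side is $O(\eps^\infty)$. Indeed the first integrand is exponentially small. In the second integral the mean $\p_t\ol\psi$ contributes zero, and the oscillating part contributes $O(\eps^\infty)$ by integration by parts in $x'$. Now divide by $\eps^m$ and let $\eps\to0$. The surface wave component of $G_\sigma^m$ contributes $O(\eps)$. Since $y_3=x_3+O(\eps^2)$, the oscillating part of $\ul G_\sigma^m$ contributes $o(1)$ by the Riemann--Lebesgue lemma. The limit is \eqref{flux}.
\end{proof}

\section{The induction step}

\begin{proposition}\label{prop:ind}
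Suppose that $W_m$ satisfies $H(m)$, with $W_2$ as above. Then there exists $W_{m+1}=W_m+O(\eps^{m-1})$ that satisfies $H(m+1)$.
\end{proposition}

\begin{proof}
We modify $W=W_m$ three times. In each step $E_\sigma,G_\sigma,K_\sigma,J$ are the errors of the current trial function.

\step{1} The means. By Lemma \ref{lem:comp}, Proposition \ref{prop:slow} applies to
\[
(F_\sigma,g_\sigma,h_\sigma,\gamma)=-\big(\sm{E_\sigma^m},\sm{G_\sigma^m},K_\sigma^m,J^m\big).
\]
Let $(\ul w_\sigma,p,\zeta)$ be a solution. If $m=2$ we take the zero solution, as \eqref{start} allows. Next define a tangential field $w_{\sigma,\star}=(w'_{\sigma,\star},0)$, independent of $\theta$, by
\[
T_{-\sigma}w'_{\sigma,\star}=-\ol{(E^m_{\sigma,\star})'},\qquad w'_{\sigma,\star}|_{t=0}=-\ol{(v^m_{\sigma,\star})'}\,|_{t=0}.
\]
Here $Y$ is a parameter, so the exponential decay is preserved. With $w_\sigma=\ul w_\sigma+w_{\sigma,\star}$, we add $\eps^m(w_\sigma,p,\zeta)$ to $(v_\sigma,q,\psi)$.

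By \eqref{D}, this changes $D_j$ by $-\eps^{m-1}(\p_j\zeta)\p_Y+O(\eps^m)$ for $j=0,1,2$, and $D_3$ by $O(\eps^m)$. Moreover $\p_\theta w_\sigma$, $\nabla_fp$ and $\nabla_f\cdot w_\sigma$ vanish. By \eqref{Dexp}, the errors therefore change, up to $O(\eps^{m+1})$, by
\begin{align*}
\delta E_\sigma&=\eps^m\big(T_{-\sigma}w_\sigma+\nabla p+\cdots\big),&\delta G_\sigma&=\eps^m\big(\nabla\cdot w_\sigma+\cdots\big),\\
\delta K_\sigma&=\eps^m\big(w_{\sigma,3}|_0-T_\sigma\zeta\big),&\delta J&=\eps^m[p].
\end{align*}
Each omitted term is the product of a factor independent of $\theta$ with a component of $W^1$ or one of its derivatives, so it is oscillating. The new trial function thus satisfies $H(m)$, together with
\begin{equation}\label{after1}
\sm{E_\sigma^m}=0,\qquad\sm{G_\sigma^m}=0,\qquad\ol{(E_\sigma^m)'}=0,\qquad K_\sigma^m=0,\qquad J^m=0 .
\end{equation}
In addition, the fast mean of $(v_\sigma^m)'$ now vanishes at $t=0$.

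\step{2} The fast corrector. By \eqref{after1} and Lemma \ref{lem:comp}, Proposition \ref{prop:fast} applies on each side to $-(E_\sigma^m,G_\sigma^m,K_\sigma^{m+1})$. We add $\eps^{m+1}$ times its solution to $(v_\sigma,q)$. The result is admissible. By \eqref{incr}, its errors $E_\sigma,G_\sigma,K_\sigma,J$ are $O(\eps^{m+1})$, and $K_\sigma^{m+1}$ does not depend on $\theta$.

\step{3} The front. It remains to remove the oscillating part of $J^{m+1}$. By Proposition \ref{prop:amp}, there is an oscillating $\dot\varphi$ with
\[
\cA'(\psi^2)\dot\varphi=-\wt{J^{m+1}},\qquad\dot\varphi|_{t=0}=0 .
\]
Let $\dot W$ be the derivative of $W[\psi^2+r\dot\varphi]$ at $r=0$. Compare \eqref{R12} with \eqref{two} for $\varphi=\psi^2+r\dot\varphi$, and differentiate in $r$. This gives
\[
\cL_f\dot W^1=0,\qquad\cL_f\dot W^2+\cL_1\dot W^1+2\cQ(W^1,\dot W^1)=\big(0,0,0,\cA'(\psi^2)\dot\varphi\big).
\]
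We add $\eps^m\dot W^1+\eps^{m+1}\dot W^2$ to $W$, and call the result $W_{m+1}$. Since $m\ge2$, formula \eqref{incr} shows that $\cR$ changes by
\[
-\eps^{m+1}\big(0,0,0,\wt{J^{m+1}}\big)+O(\eps^{m+2}).
\]
Hence $W_{m+1}$ satisfies part (c) of $H(m+1)$.

This last increment has no residual component, and it changes the front by $\eps^{m+1}\dot\varphi$, which is oscillating and vanishes at $t=0$. Admissibility, (a) and the initial conditions on the front are thus preserved. Since $\dot W^1$ is oscillating, the fast mean of $v_\sigma^m$ is still the one obtained in Step 1. This proves (b).
\end{proof}

\section{High order approximate solutions}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{prop:ind}, the coefficients of degree at most $M$ of $W_m$ do not depend on $m\ge M+2$. Their final values define $(v_\sigma^\ell,q^\ell,\psi^{\ell+1})$ for all $\ell\ge1$, and we set
\[
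u^\ell=\tfrac12(v_+^\ell+v_-^\ell),\qquad H^\ell=\tfrac12(v_+^\ell-v_-^\ell).
\]
Properties (i), (ii) and (iii) follow from (a), (b) and Proposition \ref{prop:two}.

Let $W$ be the truncation of $W_{M+2}$ at degree $M$. It is admissible, and its evaluation gives the approximate solution in (iv). Since $W-W_{M+2}=O(\eps^{M+1})$ and $\cR(W_{M+2})=O(\eps^{M+2})$, formula \eqref{incr} yields $\cR(W)=O(\eps^{M+1})$. That is,
\[
E_\sigma=O(\eps^M),\qquad G_\sigma=O(\eps^M),\qquad K_\sigma=O(\eps^{M+1}),\qquad J=O(\eps^{M+1}).
\]
Families are bounded, so their evaluations obey the same bounds in the supremum norm. The errors in \eqref{mhd} are the half sums and half differences over $\sigma$ of those in \eqref{els}. This gives the interior estimates and the estimates for $u^\pm\cdot N$ and $H^\pm\cdot N$. The jump $J$ is a polynomial in $\eps$ of degree at most $M$, so it is zero. Finally, on $\{x_3=\pm1\}$ the residual component of $v_{\sigma,3}$ vanishes, and its surface wave component is evaluated at $|Y|\ge1/(2\eps)$. The error there is exponentially small, and the proof is complete.
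\end{proof}

\begin{thebibliography}{SWZ18}

\bibitem[AH03]{AH} G.~Al\`i and J.~K. Hunter. Nonlinear surface waves on a tangential discontinuity in magnetohydrodynamics. \emph{Quart. Appl. Math.}, 61(3):451--474, 2003.

\bibitem[Ali89]{Alinhac} S.~Alinhac. Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. \emph{Comm. Partial Differential Equations}, 14(2):173--230, 1989.

\bibitem[CS93]{CS} W.~Craig and C.~Sulem. Numerical simulation of gravity waves. \emph{J. Comput. Phys.}, 108(1):73--83, 1993.

\bibitem[Els50]{Elsasser} W.~M. Els\"asser. The hydromagnetic equations. \emph{Phys. Rev.}, 79:183, 1950.

\bibitem[HIZ95]{HIZ} M.~F. Hamilton, Yu.~A. Il'insky and E.~A. Zabolotskaya. Evolution equations for nonlinear Rayleigh waves. \emph{J. Acoust. Soc. Am.}, 97(2):891--897, 1995.

\bibitem[Hun06]{Hunter} J.~K. Hunter. Short-time existence for scale-invariant Hamiltonian waves. \emph{J. Hyperbolic Differ. Equ.}, 3(2):247--267, 2006.

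\bibitem[Mar10]{Marcou} A.~Marcou. Rigorous weakly nonlinear geometric optics for surface waves. \emph{Asymptot. Anal.}, 69(3-4):125--174, 2010.

\bibitem[PC18]{PC} O.~Pierre and J.-F. Coulombel. Weakly nonlinear surface waves in magnetohydrodynamics. arXiv:1807.00536, 2018. Journal version in \emph{Asymptot. Anal.}, 2021.

\bibitem[SWZ18]{SWZ} Y.~Sun, W.~Wang and Z.~Zhang. Nonlinear stability of the current-vortex sheet to the incompressible MHD equations. \emph{Comm. Pure Appl. Math.}, 71(2):356--403, 2018.

\bibitem[SY22]{SY} P.~Secchi and Y.~Yuan. Weakly nonlinear surface waves on the plasma--vacuum interface. \emph{J. Math. Pures Appl.}, 163:132--203, 2022.

\end{thebibliography}

\end{document}
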